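\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Decay Rates for Weak Solutions to the Barotropic Compressible Navier--Stokes Equations with Large Potential Forces: Vacuum Equilibria and Rough Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
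We study how fast finite energy weak solutions of the barotropic compressible Navier--Stokes equations approach equilibrium in a bounded three-dimensional domain. The force is the gradient of an arbitrarily large potential in $W^{1,q}$, $q>3$, and the equilibrium density may vanish on a set of positive measure. Whenever the equilibrium of the given mass is unique, we prove that the relative energy decays algebraically, uniformly over solutions of bounded energy. The decay is exponential if the equilibrium has no vacuum, and otherwise no uniform exponential estimate is possible. For gravity in a convex container we obtain the rate $t^{-\ga/(2\ga-1)}$ for every mass. For a class of potentials with interior vacuum we obtain the rate $t^{-1}$, which is the optimal uniform rate.
\end{abstract}

\section{Introduction and main results}

Let $\om\subset\mathbb R^3$ be a bounded Lipschitz domain. We consider a viscous barotropic gas whose density $\rho\ge0$ and velocity $u$ obey
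\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\div u+\na\rho^\ga=\rho\na F,\\
u|_{\partial\om}=0,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,m_0).
\end{cases}
\end{equation}
Our standing assumptions are
\begin{equation}\label{ass}
\ga>\tfrac32,\qquad \mu>0,\qquad 2\mu+3\lambda\ge0,\qquad F\in W^{1,q}(\om),\quad 3<q<\infty .
\end{equation}
Thus $F$ is H\"older continuous on $\overline\om$ with exponent $\sigma:=1-3/q$. The total mass is $M:=\int_\om\rho_0\,dx>0$.

Global weak solutions with large data were constructed by Lions \cite{L} for $\ga\ge9/5$ and by Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} for $\ga>3/2$. Their convergence to equilibrium is due to Feireisl--Petzeltov\'a \cite{FP} and Novotn\'y--Stra\v skraba \cite{NS}. The theorem of \cite{FP} assumes that the upper level sets of $F$ are connected. It allows the equilibrium to contain vacuum, but gives no rate.

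Exponential rates were obtained under pointwise bounds on the density by Padula \cite{P} and Fang--Zi--Zhang \cite{FZZ}. For $F=0$, Peng--Shi--Wu \cite{PSW} removed these bounds; see Abbatiello--Feireisl \cite{AF} for non-Newtonian fluids. Kang--Peng--Xiong \cite{KPX} then proved exponential decay for large potentials, after a waiting time depending on the solution. Recently Song--Xiong \cite{SX} showed by a compactness argument that the waiting time depends only on the data. Both \cite{KPX} and \cite{SX} require that $F$ be Lipschitz and that the equilibrium density be bounded away from zero. Equilibria which are only in $W^{1,q}$, or which contain vacuum, are left open in \cite[Remark 1.2]{KPX}. In one dimension, decay estimates for certain equilibria with vacuum were found by Penel--Stra\v skraba \cite{PS}. We know of no such estimate for weak solutions of \eqref{ns}. The purpose of this paper is to remove both restrictions.

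We first describe the equilibrium. For $j\in\mathbb R$ put
\[
S_j:=\Big(\frac{\ga-1}{\ga}(F-j)_+\Big)^{\frac1{\ga-1}},\qquad \om_j:=\{x\in\om:F(x)>j\}.
\]
Then $\na S_j^\ga=S_j\na F$. There is exactly one $k<\max F$ with $\int_\om S_k\,dx=M$, and we set $\rho_s:=S_k$. The mass condition of \cite{KPX,SX} says precisely that
\begin{equation}\label{pos}
k<\min_{\overline\om}F,\qquad\text{that is,}\qquad \inf_\om\rho_s>0 .
\end{equation}
We work under the much weaker condition
\begin{equation}\label{con}
\om_j\ \text{is connected for every } j<k .
\end{equation}
For $y,z\ge0$ let $G(z,y):=\big(z^\ga-y^\ga-\ga y^{\ga-1}(z-y)\big)/(\ga-1)$, and define
\begin{equation}\label{Gj}
\G_j[\rho]:=\int_\om\Big(G(\rho,S_j)+(j-F)_+\rho\Big)dx
=\int_\om\Big(\frac{\rho^\ga-S_j^\ga}{\ga-1}-(F-j)(\rho-S_j)\Big)dx .
\end{equation}
The relative energy and its initial value are
\[
\E(t):=\int_\om\frac12\rho|u|^2dx+\G_k[\rho(t)],\qquad
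E_0:=\int_\om\frac{|m_0|^2}{2\rho_0}dx+\G_k[\rho_0].
\]
Since mass is conserved, $\E$ is the total energy minus that of $(\rho_s,0)$. Under \eqref{pos} it is the quantity estimated in \cite{KPX,SX}.

\begin{definition}[\cite{FNP,L}]\label{def}
Let $E_0<\infty$. We call $(\rho,u)$ a finite energy weak solution of \eqref{ns} if:
\begin{itemize}
\item $0\le\rho\in L^\infty(0,\infty;L^\ga)\cap C([0,\infty);L^1)$, $u\in L^2(0,\infty;H^1_0)$, $\int_\om\rho(t)\,dx=M$, $\rho(0)=\rho_0$, and $\rho u$ attains $m_0$ weakly;
\item the equations in \eqref{ns} hold in $\mathcal D'((0,\infty)\times\om)$, and so does
\begin{equation}\label{ren}
g(\rho)_t+\div(g(\rho)u)+(\rho g'(\rho)-g(\rho))\div u=0
\end{equation}
for each $g\in C^1$ which is constant for large arguments;
\item $\E\le E_0$ a.e., and $\E'+\int_\om(\mu|\na u|^2+(\mu+\lambda)(\div u)^2)dx\le0$ in $\mathcal D'(0,\infty)$.
\end{itemize}
\end{definition}

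Such solutions exist for all finite energy data if $\om$ is of class $C^{2+\delta}$ and $F$ is Lipschitz \cite{F,FNP}. Our theorems apply to every solution in the sense of Definition \ref{def}, however it is obtained. We identify $\E$ with its nonincreasing right-continuous representative. We fix $E_*>0$ and always assume $E_0\le E_*$. The letters $C,c$ stand for positive constants depending only on $\om,\ga,\mu,\lambda,q,F,M$ and $E_*$.

\begin{theorem}\label{t1}
Assume \eqref{ass}, and let $(\rho,u)$ be a finite energy weak solution.

{\rm(i)} If \eqref{con} holds, then
\begin{equation}\label{alg}
\E(t)\le C(1+t)^{-\alpha}\qquad\text{for all }t\ge0,
\end{equation}
where $\alpha>0$ depends only on $\ga$ and $q$.

{\rm(ii)} If \eqref{pos} holds, then $\E(t)\le2E_0e^{-ct}$ for all $t\ge0$.
\end{theorem}

Much better exponents are available when the force does not degenerate in the vacuum region. Write $d(x):=\operatorname{dist}(x,\partial\om)$.

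\begin{theorem}\label{t2}
Assume \eqref{ass}. Let $F$ be Lipschitz and let $\om_j$ be connected for every $j\le k$.

{\rm(a)} Suppose that there are $\delta>0$ and a Lipschitz vector field $X$ such that
\[
X\cdot\na F\ge1\ \text{ a.e. in }\{F<k+\delta\},\qquad
X\cdot\na d\ge1\ \text{ a.e. in }\{F<k+\delta,\ d<\delta\}.
\]
Then \eqref{alg} holds with $\alpha=\ga/(2\ga-1)$.

{\rm(b)} Suppose that there are $\delta>0$ and $x_0\in\om$ such that
\[
F\ge k+\delta\ \text{ on }\partial\om,\qquad
(x-x_0)\cdot\na F\ge\delta|x-x_0|\ \text{ a.e. in }\{F<k+\delta\}.
\]
Then \eqref{alg} holds with $\alpha=1$.
\end{theorem}

The last theorem shows that neither \eqref{con} nor \eqref{pos} can be weakened in Theorem \ref{t1}.

\begin{theorem}\label{t3}
Assume \eqref{ass}.

{\rm(i)} If \eqref{con} fails, there is a continuum of equilibria of mass $M$.

{\rm(ii)} Suppose that \eqref{pos} fails. Put $\alpha_*=1$ if $k>\min F$, and $\alpha_*=1+\frac{3(\ga-1)}{\sigma\ga}$ if $k=\min F$. For each sufficiently large $T$ there is a bounded $\rho_0$ of mass $M$ such that every finite energy weak solution with data $(\rho_0,0)$ satisfies
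\[
cT^{-\alpha_*}\le\E(T)\le E_0\le CT^{-\alpha_*}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{t1}(ii) gives the exponential decay of \cite{KPX,SX} and extends it to unbounded forces and Lipschitz domains. Theorem \ref{t1}(i) supplies a rate in the convergence theorem of \cite{FP} for bounded domains. By Theorem \ref{t3}(i), which is essentially due to Erban \cite{E}, it applies whenever the equilibrium is unique. Note that $\|\rho-\rho_s\|_{L^\ga}^{\max\{2,\ga\}}\le C\E$, by \eqref{el1} and H\"older's inequality.
\end{remark}

\begin{remark}
Theorem \ref{t2}(a) applies for every $M>0$ if $\om$ is convex and $F$ is concave and Lipschitz, as for gravity $F=-x_3$. Indeed, the sets $\om_j$ are convex and $d$ is concave. So one may pick $x_0\in\om_k$ and take $2\delta=\min\{F(x_0)-k,d(x_0)\}$ and $X=(x_0-x)/\delta$.

Theorem \ref{t2}(b) applies, for instance, to $F=|x|$ in the unit ball. If $M<\int_\om S_0\,dx$ there, Theorems \ref{t2} and \ref{t3} show that the supremum of $\E(T)$ over all solutions with mass $M$ and $E_0\le E_*$ lies between $c/T$ and $C/T$ for large $T$.
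\end{remark}

\begin{remark}
The exponent in Theorem \ref{t1}(i) is explicit but small; see \eqref{theta}. We do not know whether $\ga/(2\ga-1)$ is optimal in Theorem \ref{t2}(a). The data in Theorem \ref{t3}(ii) depend on $T$, so that result concerns uniform rates and not the rate of an individual solution.
\end{remark}

Let us explain the method. The Lyapunov functional of \cite{KPX,SX} contains the weight $\rho_s^{-1}$, which is meaningless in the presence of vacuum. We prove instead an inequality of \L ojasiewicz type, which bounds the energy by a power of the dissipation over a unit time interval.

First, we show that the time average of a truncated density nearly solves the hydrostatic equation. Here we use Bogovskii test functions, as in \cite{FNP,FZZ,PSW}, and the pairing of the pressure with a truncated density from the Lions--Feireisl theory. In \cite{SX} this pairing gives compactness, whereas we need a quantitative bound.

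Second, we use the adjoint of the Bogovskii operator to split the averaged pressure into a continuous function $Q$ and a small remainder. A covering argument shows that the enthalpy of $Q$ minus $F$ is almost constant on each component of the set where $Q$ is not small. Connectedness and conservation of mass then give Theorem \ref{t1}(i).

Third, on regions where $\rho_s$ is positive we use a smoothed form of the weight of \cite{KPX}, which goes back to \cite{HLX}. On the remaining region we use a multiplier of Rellich type, namely $Q$ times a vector field along which $F$ increases.

Section 2 collects the tools. Theorems \ref{t1} and \ref{t2} are proved in Section 3, and Theorem \ref{t3} in Section 4. We write $\|\cdot\|_p$ for the norm of $L^p(\om)$, $\int$ for $\int_\om dx$, and $\overline f$ for the mean of $f$ over $\om$.

\section{Preliminaries}

Set $\Gamma(z,y):=(z^\ga-y^\ga)(z-y)$. We write $\simeq$ for two-sided bounds with constants depending on $\ga$.

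\begin{lemma}
For $y,z\ge0$, not both zero,
\begin{gather}
G(z,y)\simeq\max\{y,z\}^{\ga-2}(z-y)^2,\qquad
\Gamma(z,y)\simeq\max\{y,z\}^{\ga-1}(z-y)^2,\label{el1}\\
|z-y|^{\ga+1}\le\Gamma(z,y),\qquad G(z,y)^{1+1/\ga}\le C\,\Gamma(z,y).\label{el2}
\end{gather}
If $0\le\rho\in L^\ga(\om)$ has mass $M$, then
\begin{equation}\label{kj}
\G_k[\rho]\le\G_j[\rho]\qquad\text{for every }j\in\mathbb R .
\end{equation}
\end{lemma}

\begin{proof}
The first four relations are homogeneous, so we may take $\max\{y,z\}=1$. Then \eqref{el1} follows from Taylor's formula near $y=z$ and from positivity elsewhere. Also $|z-y|\le|z^\ga-y^\ga|\le1$ and $G\le C$, which gives \eqref{el2}. Finally, \eqref{Gj} shows that $\G_k[\rho]=\G_j[\rho]-\G_j[\rho_s]$, and $\G_j[\rho_s]\ge0$.
\end{proof}

We need some standard facts about Lipschitz domains.

\begin{lemma}\label{geo}
{\rm(i)} For small $s>0$ there is a continuous map $\Phi_s:\om\to\{x\in\om:d(x)>2s\}$ with $|\Phi_s(x)-x|\le Cs$.

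{\rm(ii)} For $v\in H_0^1(\om)$, $\zeta\in H^1(\om)$, $x_0\in\om$ and $h>0$,
\[
\|v/d\|_2\le C\|\na v\|_2,\qquad
\big\|\zeta/|x-x_0|\big\|_2\le C\|\zeta\|_{H^1},\qquad
\int_{\{d<h\}}\zeta^2dx\le Ch\|\zeta\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Cover $\partial\om$ by finitely many graph charts with inward axes $e_i$. Take subordinate cut-offs $\chi_i\ge0$ whose sum is $1$ near $\partial\om$. For $y\in\om$ near $\operatorname{supp}\chi_i$ and small $t\ge0$, we have $y+te_i\in\om$ and $d(y+te_i)\ge c(d(y)+t)$. Applying this once for each $i$ shows that $\Phi_s(x)=x+C_0s\sum_i\chi_i(x)e_i$ works for large $C_0$.

The first two inequalities in (ii) are Hardy's. The third follows from the one-dimensional embedding $H^1\subset L^\infty$ on segments parallel to $e_i$.
\end{proof}

Next we recall the Bogovskii operator; see \cite[Section III.3]{G} and \cite{GHH}. We always apply it after subtracting the mean.

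\begin{lemma}[\cite{G,GHH}]\label{bog}
There is a linear operator $\B$, vanishing on constants, such that for all $1<p<\infty$ and $f\in L^p(\om)$ we have $\B f\in W_0^{1,p}(\om)^3$ and
\begin{equation}\label{b1}
\div\B f=f-\overline f,\qquad \|\B f\|_{W^{1,p}}\le C(p)\|f\|_p,\qquad
\|\B f\|_p\le C(p)\|f\|_{(W^{1,p'}(\om))^*}.
\end{equation}
It maps functions in $C_c^\infty(\om)$ of mean zero into $C_c^\infty(\om)^3$. An operator $\B_K$ with values in $W_0^{1,p}(K)^3$ and the first two properties in \eqref{b1} exists on every connected finite union $K$ of bounded Lipschitz domains.
\end{lemma}

By duality, the last estimate in \eqref{b1} assigns to each $v\in L^p(\om)^3$ a function $\B^*v\in W^{1,p}(\om)$ with
\begin{equation}\label{adj}
\int f\,\B^*v=\int v\cdot\B f\quad(f\in L^{p'}),\qquad \|\B^*v\|_{W^{1,p}}\le C(p)\|v\|_p .
\end{equation}

The renormalized equation enters only through the following lemma.

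\begin{lemma}\label{time}
Let $g$ be continuous and piecewise linear on $[0,\infty)$, and constant for large arguments. Put $A:=\operatorname{ess\,sup}(|g(z)|+|zg'(z)|)$. For $0\le t_1\le t_2$ and $\zeta\in W^{1,6/5}(\om)$,
\begin{equation}\label{tc}
\Big|\int\big(g(\rho(t_2))-g(\rho(t_1))\big)\zeta\Big|\le CA\|\zeta\|_{W^{1,6/5}}\int_{t_1}^{t_2}\|\na u\|_2\,dt .
\end{equation}
Consequently $\B g(\rho)$ is absolutely continuous in time with values in $L^6$, and $\|\partial_t\B g(\rho)\|_6\le CA\|\na u\|_2$.
\end{lemma}

\begin{proof}
By approximation we may assume $g\in C^1$ and $\zeta\in C^1(\overline\om)$. Test \eqref{ren} with $\zeta\min\{1,(d/h-1)_+\}$ and let $h\to0$. The term containing the gradient of the cut-off tends to zero because $u/d\in L^2$. Hence the integral on the left of \eqref{tc} equals
\[
\int_{t_1}^{t_2}\!\!\int\Big(g(\rho)u\cdot\na\zeta+(g(\rho)-\rho g'(\rho))\,\zeta\div u\Big)dt .
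\]
The embeddings $H^1_0\subset L^6$ and $W^{1,6/5}\subset L^2$ give \eqref{tc}. The last assertion follows from \eqref{b1} with $p=6$.
\end{proof}

Finally, we fix $\ell\in(3,\infty)$ so large that $\frac1\ga+\frac1\ell\le\frac23$ and $\frac1q+\frac1{3\ell}\le\frac13$. For $w\in W_0^{1,\ell}$, Sobolev's inequality and interpolation give
\begin{equation}\label{gn}
\big\||\na F||w|\big\|_3\le C\|w\|_{3\ell}\le C\|\na w\|_{\frac{3\ell}{\ell+1}}\le C\|\na w\|_2^{2/3}\|\na w\|_\ell^{1/3}.
\end{equation}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Since $\mu+\lambda>0$, Definition \ref{def} yields $\|\rho(t)\|_\ga\le C$ and
\begin{equation}\label{en}
\E(t_2)+\mu\int_{t_1}^{t_2}\|\na u\|_2^2\,dt\le\E(t_1)\le E_0,\qquad 0\le t_1\le t_2 .
\end{equation}
Fix $\varphi_0\in C_c^\infty(0,1)$ with $\int_0^1\varphi_0^2\,dt=1$. Given $\tau\ge0$, set
\[
I:=(\tau,\tau+1),\qquad \varphi(t):=\varphi_0(t-\tau)^2,\qquad \av f:=\int_I\varphi(t)f(t)\,dt .
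\]
Note that $|\varphi'|\le C\varphi^{1/2}$. Both theorems rest on the following estimate.

\begin{pro}\label{key}
Define
\begin{equation}\label{theta}
\kappa:=\frac{\sigma\min\{1,\ga-1\}}{\ga},\qquad \theta:=\frac{\kappa^2}{\ga^2(4+\kappa)(6+4\kappa)} .
\end{equation}
Let $\omega=\theta,\ 2,\ \frac{2\ga}{3\ga-1},\ 1$ under the hypotheses of Theorem \ref{t1}{\rm(i)}, \ref{t1}{\rm(ii)}, \ref{t2}{\rm(a)}, \ref{t2}{\rm(b)}, respectively. There is $\ep_0\in(0,1)$, with the same dependence as $C$, such that for all $\tau\ge0$ and $0<\ep\le\ep_0$,
\[
\int_I\|\na u\|_2^2\,dt\le\ep^2\quad\Longrightarrow\quad \av{\G_k[\rho]}\le C\ep^\omega .
\]
\end{pro}

We first derive the theorems from it.

\medskip
\noindent{\bf Proof of Theorems \ref{t1} and \ref{t2}.}
We have $\int\rho|u|^2\le\|\rho\|_{3/2}\|u\|_6^2\le C\|\na u\|_2^2$. So the monotonicity of $\E$ and Proposition \ref{key} give
\[
\E(\tau+1)\le\av\E\le C\Big(\int_I\|\na u\|_2^2\,dt\Big)^{\omega/2}
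\]
if the last integral is at most $\ep_0^2$. If it is larger, the same bound follows from $\E\le E_*$. By \eqref{en}, the numbers $y_n:=\E(n)$ therefore satisfy
\begin{equation}\label{disc}
y_{n+1}^{2/\omega}\le C(y_n-y_{n+1}).
\end{equation}
This is a difference inequality of the type used by Nakao, and we solve it directly.

If $\omega=2$, then $y_{n+1}\le e^{-c}y_n$ for some $c\in(0,\log2]$. Hence $\E(t)\le E_0e^{-c(t-1)}\le2E_0e^{-ct}$.

If $\omega<2$, put $\alpha:=\omega/(2-\omega)$, so that $2/\omega=1+1/\alpha$. Suppose $y_{n+1}>0$. If $y_{n+1}\ge y_n/2$, then \eqref{disc} gives
\[
y_{n+1}^{-1/\alpha}-y_n^{-1/\alpha}\ge\alpha^{-1}y_n^{-1-1/\alpha}(y_n-y_{n+1})\ge c .
\]
If $y_{n+1}<y_n/2$, the left side is at least $(2^{1/\alpha}-1)E_*^{-1/\alpha}$. Summing, we obtain $y_n\le Cn^{-\alpha}$. This is \eqref{alg}, with $\alpha=\theta/(2-\theta)$, $\ga/(2\ga-1)$ and $1$ in the three cases. \qed

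\medskip
\noindent{\bf Proof of Proposition \ref{key}.}
We decrease $\ep_0$ finitely many times without further mention. For a vector field $w$, which may depend on $t\in I$, put
\[
\N(w):=\ep\av{\|\na w\|_2^2}^{1/2}+\ep^2\sup_I\|\na w\|_\ell .
\]

\medskip
\noindent{\it Step 1. The averaged momentum equation.}
Let $w=\B(g(\rho)-f_0)$, with $g$ and $A$ as in Lemma \ref{time} and $f_0\in L^\infty(\om)$. Alternatively, let $w\in C_c^\infty(\om)^3$ and $A=0$. We claim that
\begin{equation}\label{mom}
\Big|\av{\int\big(\rho^\ga\div w+\rho\na F\cdot w\big)}\Big|\le C\N(w)+CA\ep^2 .
\end{equation}

We first check that $\varphi w$ is an admissible test function in the first case. It equals $\B f$, where $f$ is bounded, has zero spatial mean and is compactly supported in time. Approximate $f$ boundedly and a.e.\ by step functions of time whose values are mean-zero elements of $C_c^\infty(\om)$. Mollifying in time and applying $\B$ gives smooth test functions. Now remove the first approximation and then the mollification. In both limits the test functions converge weakly-$*$ in $L^\infty(I;W_0^{1,\ell})$, their divergences converge weakly-$*$ in $L^\infty(I\times\om)$, and their time derivatives converge in $L^2(I;L^6)$ by Lemma \ref{time}. This suffices, since $\rho^\ga,\rho\na F\in L^\infty(I;L^1)$, $\rho u\otimes u\in L^1(I;L^{\ell'})$ and $\rho u\in L^2(I;L^{6/5})$.

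The average in \eqref{mom} thus equals
\[
\av{\int\big(\mu\na u:\na w+(\mu+\lambda)\div u\div w-\rho u\otimes u:\na w-\rho u\cdot w_t\big)}-\int_I\varphi'\!\int\rho u\cdot w\,dt .
\]
Now \eqref{mom} follows from the bounds $\|\rho u\|_{6/5}\le C\|\na u\|_2$, $\|\rho|u|^2\|_{\ell'}\le C\|\na u\|_2^2$, $\|w_t\|_6\le CA\|\na u\|_2$ and $|\varphi'|\le C\varphi^{1/2}$.

\medskip
\noindent{\it Step 2. Large densities.}
For $N\ge1$ take $g(z)=\min\{1,(2z/N-1)_+\}$, so that $A\le3$. Let $w=\B g(\rho)$ and $Y(t):=\int\rho^\ga g(\rho)$. With constants independent of $N$, we have $\|g(\rho)\|_1\le CN^{-\ga}Y$. By \eqref{b1} and $W^{1,q}\subset L^\infty$, it follows that
\[
\|\na w\|_2^2+\|w\|_{q'}\le CN^{-\ga}Y,\qquad \|\na w\|_\ell\le C .
\]
Hence $\int\rho^\ga\div w\ge(1-CN^{-\ga})Y$. Moreover, by \eqref{gn},
\[
\int\rho|\na F||w|\le N\|\na F\|_q\|w\|_{q'}+\|\rho1_{\{\rho>N\}}\|_{3/2}\big\||\na F||w|\big\|_3
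\le C\big(N^{1-\ga}+N^{-\ga/3}\big)Y .
\]
We now fix $N$ so large that \eqref{mom} gives $\frac12\av Y\le C\ep\av Y^{1/2}+C\ep^2$. Then
\begin{equation}\label{tail}
\av{\int_{\{\rho>N\}}\rho^\ga dx}\le C\ep^2 .
\end{equation}

Define
\[
b:=\min\{\rho,N\},\qquad R:=\av b,\qquad P:=\av{\rho^\ga}.
\]
By \eqref{tail},
\begin{equation}\label{tail2}
\|P-\av{b^\ga}\|_1+\|\av\rho-R\|_1\le C\ep^2 .
\end{equation}
By \eqref{tail}, \eqref{gn} and the inequalities of H\"older and Young,
\[
\av{\int(\rho-b)|\na F||w|}\le C\ep^{4/3}\av{\|\na w\|_2^2}^{1/3}\sup_I\|\na w\|_\ell^{1/3}\le C\N(w).
\]
So \eqref{mom} remains true with $b\na F$ in place of $\rho\na F$. In particular, for $w\in C_c^\infty(\om)^3$,
\begin{equation}\label{stat}
\Big|\int\big(P\div w+R\na F\cdot w\big)\Big|\le C\N(w).
\end{equation}
Taking $w=\B f$ with mean-zero $f\in C_c^\infty(\om)$ shows that $P\in L^{\ell'}$. By density, \eqref{stat} holds for all $w\in W_0^{1,\ell}(\om)^3$.

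\medskip
\noindent{\it Step 3. Oscillations in time.}
Put
\[
V:=\av{\int\Gamma(b,R)}=\av{\int b^\ga(b-R)},\qquad Z:=\av{\|b-R\|_2^2}^{1/2},
\]
and take $w=\B(b-R)$. Then $\av w=0$ and $\N(w)\le C\ep Z+C\ep^2$. Lemma \ref{time} gives $\sup_I\|w\|_6\le C\ep$. Therefore
\[
\Big|\av{\int b\na F\cdot w}\Big|=\Big|\av{\int(b-R)\na F\cdot w}\Big|\le Z\|\na F\|_3\sup_I\|w\|_6\le C\ep Z .
\]
Conservation of mass and \eqref{tail} give $\av{|\overline{b-R}|}\le C\ep^2$. Using \eqref{tail} once more, we find that $\av{\int\rho^\ga\div w}\ge V-C\ep^2$. Thus \eqref{mom}, with $b\na F$, yields
\begin{equation}\label{V1}
V\le C\ep Z+C\ep^2 .
\end{equation}
By \eqref{el2} we have $Z^{\ga+1}\le CV$ and $\av{\int G(b,R)}\le CV^{\ga/(\ga+1)}$. Also $\av{b^\ga}-R^\ga=(\ga-1)\av{G(b,R)}$. With \eqref{V1} and \eqref{tail2}, these imply
\begin{equation}\label{V2}
V\le C\ep^{1+1/\ga},\qquad \|P-R^\ga\|_1\le C\ep .
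\end{equation}

\medskip
\noindent{\it Step 4. The regular part of the pressure.}
Let $S$ be either $0$ or one of the profiles $S_j$, and set
\begin{equation}\label{Q}
\Pi:=P-S^\ga,\qquad \beta:=R-S,\qquad Q:=\overline\Pi-\B^*(\beta\na F).
\end{equation}
Since $\na S^\ga=S\na F$, \eqref{stat} becomes
\begin{equation}\label{stat2}
\Big|\int\big(\Pi\div w+\beta\na F\cdot w\big)\Big|\le C\N(w),\qquad w\in W_0^{1,\ell}(\om)^3 .
\end{equation}
By \eqref{adj}, $\int(\Pi-Q)f=\int(\Pi\div\B f+\beta\na F\cdot\B f)$. Consequently
\begin{equation}\label{rem}
\Big|\int(\Pi-Q)f\Big|\le C\ep\|f\|_2+C\ep^2\|f\|_\ell,\qquad f\in L^\ell(\om).
\end{equation}

\medskip
\noindent{\it Step 5. The case of Theorem \ref{t1}{\rm(i)}.}
We show that \eqref{con} implies
\begin{equation}\label{L1}
\|R-\rho_s\|_1\le C\ep^\theta .
\end{equation}
Together with \eqref{Gj}, \eqref{tail2} and \eqref{V2}, this gives $\av{\G_k[\rho]}\le C\ep^\theta$, because $R$ and $\rho_s$ are bounded.

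Take $S=0$ in \eqref{Q}. Then $\|Q\|_{C^{0,\sigma}}\le C\|Q\|_{W^{1,q}}\le C$. By \eqref{rem} and \eqref{V2}, $\|Q-R^\ga\|_1\le C\ep$. Define
\[
\Psi(z):=\frac\ga{\ga-1}z_+^{(\ga-1)/\ga},\qquad \psi:=\Psi(Q),\qquad \tilde\rho:=Q_+^{1/\ga}.
\]
Both $\psi$ and $\tilde\rho$ are bounded in $C^{0,\kappa}(\overline\om)$. Since $|R-\tilde\rho|^\ga\le|R^\ga-Q|$, we have
\begin{equation}\label{til}
\|R-\tilde\rho\|_\ga+\Big|\int\tilde\rho-M\Big|\le C\ep^{1/\ga}.
\end{equation}
As $\frac1\ga+\frac1q<1$, it follows from \eqref{stat} that
\begin{equation}\label{til2}
\Big|\int\big(Q\div w+\tilde\rho\na F\cdot w\big)\Big|\le C\ep^{1/\ga}\|\na w\|_\infty,\qquad w\in C_c^\infty(\om)^3 .
\end{equation}
Define $r,s,\eta$ by
\[
\ep^{1/\ga}=r^{4+\kappa},\qquad r^\kappa=s^3\eta^4,\qquad s^\kappa=\eta^2 .
\]
Then $\ep^{1/\ga}\le r\le s\le\eta$ and $\eta^{1/\ga}=\ep^\theta$.

\smallskip
\noindent{\it Claim. On each component $U$ of $\{x\in\om:\psi>2\eta\}$, the oscillation of $\psi-F$ is at most $\eta$.}
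\smallskip

Let a subscript $r$ denote spatial mollification at scale $r$. On $\{d>r\}$, inserting the mollifier in \eqref{til2} gives $|\na Q_r-(\tilde\rho\na F)_r|\le C\ep^{1/\ga}r^{-4}=Cr^\kappa$. By H\"older continuity we then have, on the same set,
\[
|\na Q_r-(Q_r)_+^{1/\ga}\na F_r|\le Cr^\kappa\big(1+|\na F|_r\big),\qquad
|\Psi(Q_r)-\psi|+|F_r-F|\le Cr^\kappa .
\]
Put $\Theta:=\Psi(Q_r)-F_r$ and $O:=\{d>r,\ \Psi(Q_r)>\eta\}$. On $O$ we have $Q_r^{1/\ga}\ge c\eta^{1/(\ga-1)}\ge c\eta^2$ and $\na\Theta=Q_r^{-1/\ga}\na Q_r-\na F_r$. Hence
\[
\|\na\Theta\|_{L^q(O)}\le C\eta^{-2}r^\kappa=Cs^3\eta^2 .
\]

Cover $\Phi_s(U)$ by at most $Cs^{-3}$ balls of radius $s$ centered in $\Phi_s(U)$. On these balls $d>s\ge r$ and $\Psi(Q_r)\ge2\eta-Cs^\kappa>\eta$, so they lie in $O$. By Morrey's inequality, $\Theta$ maps each of them into an interval of length $Cs^3\eta^2$. The set $\Theta(\Phi_s(U))$ is connected, so it is an interval, and its length is at most $C\eta^2$. Finally, $|\Theta\circ\Phi_s-(\psi-F)|\le Cs^\kappa=C\eta^2$ on $U$. This proves the claim for small $\ep_0$.

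\smallskip
Next we show that
\begin{equation}\label{up}
\psi\le(F-k)_++C\eta\qquad\text{in }\om .
\end{equation}
Suppose that $\psi(x)>(F(x)-k)_++5\eta$. Let $U$ be the component containing $x$, and put $j:=F(x)-\psi(x)+4\eta$. Then $j<k$ and $x\in\om_j$. By the claim,
\[
\psi\ge F-j+3\eta\qquad\text{on }\overline U .
\]
Thus $\psi>3\eta$ on $\overline U\cap\om_j$, so this set is contained in $U$. Therefore $U\cap\om_j$ is nonempty, open and closed in $\om_j$, and \eqref{con} gives $\om_j\subset U$. It follows that $\psi\ge(F-j)_+$, that is, $\tilde\rho\ge S_j$, throughout $\om$. By \eqref{til},
\[
c\min\{1,k-j\}\le\int(S_j-S_k)\le\int\tilde\rho-M\le C\eta ,
\]
where the first inequality is obtained by integrating over $\{2F>k+\max F\}$ only. Hence $k-j\le C\eta$, which gives \eqref{up} at $x$.

The map $z\mapsto z^{1/(\ga-1)}$ is H\"older continuous of order $1/\ga$ on bounded sets. So \eqref{up} gives $\tilde\rho\le\rho_s+C\eta^{1/\ga}$. By \eqref{til},
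\[
\|\tilde\rho-\rho_s\|_1=2\int(\tilde\rho-\rho_s)_+-\int(\tilde\rho-\rho_s)\le C\ep^\theta ,
\]
and \eqref{L1} follows. Condition \eqref{con} holds in the other three cases too, so we may use \eqref{L1} from now on.

\medskip
\noindent{\it Step 6. Regions without vacuum, and the case of Theorem \ref{t1}{\rm(ii)}.}
Let $K\subset\om$ be a fixed connected finite union of Lipschitz domains with $\inf_KF>k$. Near $k$, the function $j\mapsto\int_KS_j\,dx$ has derivative at most $-c$. By \eqref{L1}, we can choose $j$ with
\[
\int_K(R-S_j)\,dx=0,\qquad |j-k|\le C\ep^\theta .
\]
For the rest of the proof, $\Pi,\beta,Q$ are given by \eqref{Q} with $S=S_j$. Then $S\ge c$ on $K$, $\|\beta\|_\infty\le C$ and $\|\beta\|_\ell\le C\ep^{\theta/(\ga\ell)}$. By \eqref{kj}, \eqref{Gj} and \eqref{tail2},
\begin{equation}\label{red}
\av{\G_k[\rho]}\le\av{\int G(b,S)}+\int(j-F)_+R+C\ep^2 .
\end{equation}
Set
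\[
H:=\av{\Gamma(b,S)},\qquad J_K:=\av{\|b-S\|_{L^2(K)}^2}.
\]
By \eqref{el1}, $cJ_K\le\int_KH\,dx\le CJ_K$. The identity $H=\av{\Gamma(b,R)}+(\av{b^\ga}-S^\ga)\beta$ and \eqref{tail2} give
\begin{equation}\label{H}
\|H-\Pi\beta\|_1\le V+C\ep^2 .
\end{equation}
We shall prove that
\begin{equation}\label{JK}
J_K\le C(V+\ep^2).
\end{equation}

Given a small $\xi>0$, choose $\hat F\in C^\infty(\overline\om)$ with $\|\hat F-F\|_{W^{1,q}}\le\xi$. On $K$ put $\hat S:=(\frac{\ga-1}\ga(\hat F-j))^{1/(\ga-1)}$. Constants depending on $\xi$ are written $C_\xi$. We have $c\le\hat S\le C$ and
\[
\|\ga S^{\ga-1}\na\log\hat S-\na F\|_{L^3(K)}=\Big\|\frac{F-j}{\hat F-j}\na\hat F-\na F\Big\|_{L^3(K)}\le C\xi .
\]
Since $\Pi-\ga S^{\ga-1}\beta=(\ga-1)\av{G(b,S)}+P-\av{b^\ga}$, we also have
\[
\|\Pi-\ga S^{\ga-1}\beta\|_{L^1(K)}\le C(J_K+\ep^2).
\]
Let $w:=\hat S^{-1}\B_K\beta$, extended by zero. Since $\|\beta\|_{L^2(K)}^2\le J_K$,
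\[
\|w\|_6\le CJ_K^{1/2},\qquad \|w\|_\infty\le C\|\beta\|_\ell,\qquad \N(w)\le C_\xi\big(\ep J_K^{1/2}+\ep^2\big).
\]
As $\beta$ has mean zero on $K$, these bounds and \eqref{stat2} yield
\begin{align*}
\int_K\frac{\Pi\beta}{\hat S}\,dx
&=\int\big(\Pi\div w+\beta\na F\cdot w\big)+\int_K\big(\Pi\na\log\hat S-\beta\na F\big)\cdot w\,dx\\
&\le C_\xi\big(\ep J_K^{1/2}+\ep^2\big)+C\xi J_K+C_\xi\|\beta\|_\ell(J_K+\ep^2).
\end{align*}
By \eqref{H}, the left side is at least $cJ_K-C(V+\ep^2)$. Choosing first $\xi$ and then $\ep_0$ small, we obtain \eqref{JK}.

Under \eqref{pos} we take $K=\om$. Since $R$ is the time average of $b$, we have $Z^2\le J_\om$. So \eqref{V1} and \eqref{JK} give $J_\om\le C\ep^2$. Here $(j-F)_+=0$ and $G(b,S)\le C(b-S)^2$. Thus \eqref{red} gives $\av{\G_k[\rho]}\le C\ep^2$.

\medskip
\noindent{\it Step 7. A vector field for the vacuum region.}
Assume now the hypotheses of Theorem \ref{t2}. Put $\nu=1$ in case (a) and $\nu=0$ in case (b). We may suppose that $\delta\le1$ and $k+\delta<\max F$.

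Cover $\{x\in\om:F\ge k+\delta/2\}$ by finitely many Lipschitz subdomains of $\om$ on which $F>k+\delta/4$. Join them by finite chains of balls compactly contained in the connected set $\om_k$. We apply Step 6 to the union $K$ of these sets, and we may assume $j<k+\delta/2$.

For small $h>0$ we construct a set $L\subset\om$ and a Lipschitz field $W$, vanishing on $\partial\om$, such that
\begin{gather}
|L|\le Ch,\qquad |W|\le C,\qquad |\na W|\le C/h,\qquad \div W\ge-C,\label{W1}\\
\|\na(\zeta W)\|_2\le Ch^{-\nu/2}\|\zeta\|_{H^1}\qquad\text{for all }\zeta\in H^1(\om),\label{W2}\\
\div W\ge h^{-1}1_L\quad\text{and}\quad W\cdot\na F\ge1_{\om\setminus L}\qquad\text{a.e. in }\{F<k+\delta/2\}.\label{W3}
\end{gather}
Let $\chi:=\min\{1,2(k+\delta-F)_+/\delta\}$.

In case (a), put $X_1:=e^{\Lambda(F-\min F)}X$ with $\Lambda:=\|\div X\|_\infty$. This field satisfies the same hypotheses as $X$, and in addition $\div X_1\ge0$ in $\{F<k+\delta\}$. For $h<\delta$, take $L:=\{d<h\}$ and $W:=\min\{1,d/h\}\chi X_1$. Then
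\[
\div W=h^{-1}1_L\,\chi X_1\cdot\na d+\min\{1,d/h\}\div(\chi X_1),\qquad |\na W|\le C+Ch^{-1}1_L .
\]

In case (b), take $L:=B(x_0,h)$ and $W:=\delta^{-1}\chi X_2$, where $X_2:=(x-x_0)/\max\{|x-x_0|,h\}$. Then $\div X_2$ equals $3/h$ in $L$ and $2/|x-x_0|$ outside $L$. Also $|\na W|\le C/\max\{|x-x_0|,h\}$.

In both cases \eqref{W1} and \eqref{W3} follow directly, and \eqref{W2} follows from Lemma \ref{geo}(ii).

\medskip
\noindent{\it Step 8. The cases of Theorem \ref{t2}.}
Set $m:=\ep^\omega$ and $h:=m^{(\ga-1)/\ga}$. In both cases,
\begin{equation}\label{par}
\ep\le\ep h^{-\nu/2}=m,\qquad \ep^2/h\le m^{1+1/\ga}.
\end{equation}
Put
\[
J:=\int H,\qquad D:=mJ^{1/(\ga+1)}+m^{1+1/\ga}.
\]
Our aim is to show that $J\le CD$.

By \eqref{el2} and Jensen's inequality, $|\beta|^{\ga+1}\le H$. By \eqref{V2}, $|\overline\Pi|\le C\|\beta\|_1+C\ep$. Since $F$ is Lipschitz, \eqref{adj} gives
\begin{equation}\label{QH}
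\|Q\|_\infty+\|Q\|_{W^{1,\ell}}\le C,\qquad \|\beta\|_2+\|Q\|_{H^1}\le C\big(J^{1/(\ga+1)}+\ep\big).
\end{equation}
Take $f=|\beta|\operatorname{sgn}(\Pi-Q)$ in \eqref{rem}. Together with \eqref{H} and \eqref{V2}, this yields
\begin{equation}\label{HQ}
\|H-Q\beta\|_1\le CD .
\end{equation}
Next take $f=Q1_K$ in \eqref{rem}, and use $|\Pi|\le C\av{|b-S|}+P-\av{b^\ga}$. We get
\[
\|Q\|_{L^2(K)}^2\le C\|Q\|_{L^2(K)}\big(J_K^{1/2}+\ep\big)+C\ep^2 .
\]
By \eqref{JK} and \eqref{V2}, it follows that
\begin{equation}\label{inK}
\int_K(H+Q^2)\,dx\le C\ep^{1+1/\ga}\le CD .
\end{equation}

We now use the multiplier $w=QW$. By \eqref{W1}, \eqref{W2}, \eqref{par} and \eqref{QH}, we have $\N(QW)\le CD$. Combining \eqref{stat2} with \eqref{rem} for $f=\div(QW)$, we obtain
\[
\Big|\int\big(Q\div(QW)+Q\beta\,W\cdot\na F\big)\Big|\le CD .
\]
Integration by parts gives $\int Q\div(QW)=\frac12\int Q^2\div W$. So by \eqref{HQ},
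\[
\frac12\int Q^2\div W+\int H\,W\cdot\na F\le CD .
\]
The contribution of $K$ to the left side is at least $-CD$, by \eqref{W1} and \eqref{inK}. Outside $K$ we may use \eqref{W3}. Hence
\begin{equation}\label{out}
\frac1h\int_{L\setminus K}Q^2dx+\int_{\om\setminus(K\cup L)}H\,dx\le CD .
\end{equation}

It remains to treat $H$ on $L\setminus K$. Young's inequality and $|\beta|^{\ga+1}\le H$ give $|Q\beta|\le\frac12H+C|Q|^{1+1/\ga}$. Separating the cases $|Q|\ge m$ and $|Q|<m$, we see that $|Q|^{1+1/\ga}\le Q^2/h+m^{1+1/\ga}$. So \eqref{HQ} and \eqref{out} imply $\int_{L\setminus K}H\,dx\le CD$. With \eqref{inK} and \eqref{out}, this proves $J\le CD$. Thus $J\le Cm^{1+1/\ga}$, and \eqref{el2} gives
\begin{equation}\label{Gm}
\av{\int G(b,S)}\le CJ^{\ga/(\ga+1)}\le Cm .
\end{equation}

Finally we estimate the second term in \eqref{red}. On $\{F<j\}$ we have $S=0$ and $G(b,S)=b^\ga/(\ga-1)$. So \eqref{Gm} and \eqref{tail2} give $\int_{\{F<j\}}P\,dx\le Cm$. Take $w=(j-F)_+W$ in \eqref{stat}. By \eqref{W1}, \eqref{W2} and \eqref{par}, $\N(w)\le Cm$. Therefore
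\[
\int(j-F)_+\big(P\div W+R\,W\cdot\na F\big)\le\int_{\{F<j\}}P\,W\cdot\na F\,dx+Cm\le Cm .
\]
By \eqref{W3}, the left side is at least $\int(j-F)_+(h^{-1}P1_L+R1_{\om\setminus L})$. On $L$ we use
\[
R\le R^\ga/h+h^{1/(\ga-1)}\le P/h+h^{1/(\ga-1)},\qquad |L|\,h^{1/(\ga-1)}\le Cm .
\]
We conclude that $\int(j-F)_+R\le Cm$. Inserting this and \eqref{Gm} in \eqref{red} gives $\av{\G_k[\rho]}\le C\ep^\omega$. Proposition \ref{key} is proved. \qed

\section{Further discussion on assumptions (\ref{pos}) and (\ref{con})}

In this section we examine what happens when these assumptions fail.

\medskip
\noindent{\bf Proof of Theorem \ref{t3}.}
(i) The construction is that of \cite{E}. Suppose that $j<k$ and that $\om_j$ is the disjoint union of nonempty open sets $U_1,U_2$. For $j_1,j_2>j$, the function $S_{j_1}1_{U_1}+S_{j_2}1_{U_2}$ agrees near each point of $\om$ with $S_{j_1}$, $S_{j_2}$ or $0$. So it is an equilibrium density. Its mass in $U_i$ can be any number in $(0,M_i)$, where $M_i:=\int_{U_i}S_j\,dx>0$. Since $M_1+M_2>M$, a continuum of choices has total mass $M$. For each of them other than $\rho_s$, the relative energy is a positive constant.

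\smallskip
(ii) We place a small amount of dilute gas where $\rho_s$ is small or zero. We choose a ball $B=B(x_1,r)\subset\om$ with $r\le1$, a small density level $a$ and an energy level $\varsigma$, as follows.

If $k>\min F$, fix $B$ compactly contained in $\{x\in\om:F<k\}$. Let $a$ be small and put $\varsigma:=a$.

If $k=\min F$, let $r$ be small. By Lemma \ref{geo}(i), we can take $B$ within distance $Cr$ of a minimum point of $F$. Then $\rho_s\le a/2$ on $B$, where $a:=C_1r^{\sigma/(\ga-1)}$ and $C_1$ is a fixed large constant. Put $\varsigma:=a^\ga$.

In both cases, \eqref{el1} and the monotonicity of $G(\cdot,\rho_s)$ on $[\rho_s,\infty)$ show that, on $B$,
\begin{equation}\label{dens}
G(2a,\rho_s)+2a(k-F)_+\le C\varsigma,\qquad G(z,\rho_s)+z(k-F)_+\ge c\varsigma\quad(z\ge a).
\end{equation}
Moreover $a^2r^3\le C\varsigma$. In the second case this follows from $r^3\le r^\sigma\le Ca^{\ga-1}$.

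Let $\rho_0=2a$ on $B$ and $\rho_0=(1-\xi)\rho_s$ elsewhere, with $\xi$ determined by $\int\rho_0=M$. Then $0<\xi\le Car^3$. With $m_0=0$ we obtain
\[
E_0\le C\varsigma r^3+C\xi^2\le C\varsigma r^3 .
\]
Apply \eqref{tc} with $g(z)=\min\{1,(z/a-1)_+\}$ and $\zeta=(1-|x-x_1|/r)_+$. Here $A\le3$, $\|\zeta\|_{W^{1,6/5}}\le Cr^{3/2}$, and $g(\rho_0)=1$ on $B$. By \eqref{en},
\[
\int\zeta g(\rho(t))\ge cr^3-Cr^{3/2}(tE_0)^{1/2}\ge r^3\big(c-C(\varsigma t)^{1/2}\big).
\]
Hence there is $c_1>0$ such that $|\{x\in B:\rho(t,x)>a\}|\ge cr^3$ for $t\le2c_1/\varsigma$. By \eqref{dens}, $\E(t)\ge c\varsigma r^3$ for $t<2c_1/\varsigma$.

Given a large $T$, choose the free parameter ($a$ or $r$) so that $\varsigma=c_1/T$. In the first case $r$ is fixed, and in the second $r^3=c\varsigma^{3(\ga-1)/(\sigma\ga)}$. In both cases $\varsigma r^3$ is a constant multiple of $T^{-\alpha_*}$, and the theorem follows. \qed

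\end{document}
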